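\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\op}{op}

\begin{document}
\title{Density thresholds and supersaturation in the Brown--Erd\H{o}s--S\'os problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every $k$, any large linear $r$-graph of linear density at least $\frac{5}{r(r-1)}+o(1)$ has $k$ edges spanning at most $(r-2)k+3$ vertices. The best previous threshold was of order $1/r$. We also lower the threshold for triple systems from $2/3$ to $16/27$, and from $4/9$ to $1/3$ when $k=4$. In each case we find $\Omega(n^3)$ configurations, where $n$ is the number of vertices. We then show that this counting form of the Brown--Erd\H{o}s--S\'os Conjecture is false at small densities: for $k=4$ its threshold is exactly $1/3$ for triple systems, and at least $1/(4r^3)$ for every $r$.
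\end{abstract}

\section{Introduction}

A set of $k$ edges in an $r$-uniform hypergraph (or \emph{$r$-graph}) is an \emph{$(s,k)$-configuration} if its union has size at most $s$. Brown, Erd\H{o}s and S\'os~\cite{BES} asked how many edges force such a configuration, and the central open case of their problem is the following.

\begin{conjecture}[Brown--Erd\H{o}s--S\'os]\label{conj}
Fix $r>t\ge2$ and $k\ge3$. An $n$-vertex $r$-graph without an $((r-t)k+t+1,k)$-configuration has $o(n^t)$ edges.
\end{conjecture}

By standard reductions (see~\cite{CGLS,KL}) one may take $t=2$ and assume that the $r$-graph $G$ is \emph{linear}, so that each pair of vertices lies in at most one edge. The proportion of pairs that do lie in an edge is the \emph{linear density} $d_{\lin}(G)=e(G)\binom r2/\binom n2$. We abbreviate `$((r-2)k+3,k)$-configuration' to \emph{$k$-configuration}. The conjecture then takes the following form.

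\begin{conjecture}\label{conj2}
Fix $r,k\ge3$ and $\eps>0$. Every sufficiently large linear $r$-graph $G$ with $d_{\lin}(G)\ge\eps$ contains a $k$-configuration.
\end{conjecture}

This is known only for $k=3$, by the theorems of Ruzsa and Szemer\'edi~\cite{RS} and of Erd\H{o}s, Frankl and R\"odl~\cite{EFR}. For general $k$, Conlon, Gishboliner, Levanzov and Shapira~\cite{CGLS} proved it with $O(\log k/\log\log k)$ extra vertices. Another line of work keeps the exact number of vertices and asks how small $\eps$ can be. Developing a method that Shapira and Tyomkyn~\cite{ST} had devised for a Ramsey version of the problem, Keevash and Long~\cite{KL} proved Conjecture~\ref{conj2} for all $k$ whenever $r\ge r_0(\eps)$, where $r_0$ comes from the triangle removal lemma. Santos and Tyomkyn~\cite{SaT} proved it for $r=3$ and $\eps>4/5$. Both results were improved by Gishboliner and Solymosi~\cite{GS}, who showed that it suffices to have
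\[
\eps>\frac{r-1}{r}\cdot\frac{k-2}{(r-2)(k-2)+1}.
\]
This bound has order $1/r$ for every $k$, and it increases to $\frac{r-1}{r(r-2)}$ as $k\to\infty$.

Our main result gains a factor of order $r$. It also counts the configurations.

\begin{theorem}\label{main}
For any $r,k\ge3$ and $\eps>\frac{5}{r(r-1)}$ there are $c>0$ and $n_0$ such that any linear $r$-graph $G$ on $n\ge n_0$ vertices with $d_{\lin}(G)\ge\eps$ contains at least $cn^3$ $k$-configurations.
\end{theorem}

Thus the theorem of Keevash and Long holds with $r_0(\eps)=\sqrt{5/\eps}+1$. To state our other results, let $\sigma(r,k)$ be the infimum of those $\eps>0$ for which the conclusion of Theorem~\ref{main} holds. Conjecture~\ref{conj2} is true whenever $\eps>\sigma(r,k)$. As a bound valid for all $k$, Theorem~\ref{main} improves on~\cite{GS} when $r\ge5$. The next theorem deals with $r=3$ and $r=4$, where the previous bounds were $2/3$ and $3/8$.

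\begin{theorem}\label{small}
For any $r,k\ge3$ we have $\sigma(r,k)\le\frac{r-1}{r}\big(r-2+\frac1{3r-1}\big)^{-1}$. In particular, $\sigma(3,k)\le16/27$ and $\sigma(4,k)\le33/92$.
\end{theorem}

The triangle removal lemma gives $\sigma(r,3)=0$, and it is natural to hope for a proof of Conjecture~\ref{conj2} that similarly gives $\sigma(r,k)=0$ for all $k$. We show that there is no such proof. For the $(7,4)$ Problem we determine the exact density at which supersaturation begins.

\begin{theorem}\label{third}
We have $\sigma(3,4)=1/3$. That is, linear $3$-graphs of any fixed linear density above $1/3$ contain $\Omega(n^3)$ $(7,4)$-configurations, but there are linear $3$-graphs of linear density $1/3-o(1)$ with only $o(n^3)$ of them.
\end{theorem}

Previously, density above $4/9$ was needed to find even one $(7,4)$-configuration~\cite{GS}. Our construction extends to every uniformity, and shows that the threshold in Theorem~\ref{main} must be polynomial in $1/r$.

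\begin{theorem}\label{lower}
Let $r\ge3$ and let $q$ be the least prime power with $q\ge r$. Then $\sigma(r,4)\ge\frac1{rq^2}\ge\frac1{4r^3}$.
\end{theorem}

These examples do not disprove Conjecture~\ref{conj2}, which remains open. We prove Theorem~\ref{main} in Section~\ref{sec:proof}, the other upper bounds in Section~\ref{sec:small} and the lower bounds in Section~\ref{sec:con}. The last section contains two further results and some questions.

\section{Proof}\label{sec:proof}

Like~\cite{ST,KL,SaT}, we study the components of the bow-tie graph. We first show that if $G$ has few $k$-configurations then almost all bow-ties lie in components of a restricted kind. From this we deduce that $G$ has few triangles, and that most pairs of vertices have few common neighbours. The main new step is an inequality showing that these two properties are incompatible once the density exceeds $\frac5{r(r-1)}$. It takes the place of the triangle removal lemma in~\cite{KL}.

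Write $N_k(G)$ for the number of $k$-configurations in $G$. Throughout this section and the next, $r$ and $k$ are fixed, and $G$ runs through a sequence of linear $r$-graphs on $n\to\infty$ vertices with
\[
N_k(G)=o(n^3)\qquad\text{and}\qquad d_{\lin}(G)\to\eps>0 .
\]
An upper bound on $\eps$ for all such sequences is an upper bound on $\sigma(r,k)$. Constants in $O(\cdot)$ depend only on $r$, $k$ and $\eps$. Let $m=e(G)$, let $d(x)$ be the number of edges containing $x$, and put $S=\sum_xd(x)^2$. By convexity $S\ge r^2m^2/n$, so $S=\Theta(n^3)$ and
\begin{equation}\label{eq:S}
\frac{S}{mn}\ge\frac{r\eps}{r-1}-o(1).
\end{equation}
Two distinct vertices are \emph{adjacent}, or \emph{neighbours}, if some edge contains both. We write $\Gamma(x)$ for the set of neighbours of $x$, and $A$ for the adjacency matrix.

\subsection{The bow-tie graph}

A \emph{bow-tie} is an unordered pair $ef$ of distinct intersecting edges. Its \emph{centre} is their common vertex, and its \emph{cross pairs} are the pairs $xy$ with $x\in e\sm f$ and $y\in f\sm e$. A \emph{triangle} is a set of three edges that meet pairwise in three distinct vertices. Thus the triangles containing a given bow-tie correspond to its adjacent cross pairs. We write $T(G)$ for the number of triangles.

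The vertices of the \emph{bow-tie graph} $B(G)$, introduced in~\cite{ST}, are the bow-ties, and two are joined if they lie in a common triangle. It has $\sum_x\binom{d(x)}2=S/2-O(n^2)$ vertices. We identify a component $\cC$ with its set of bow-ties, and write $G(\cC)$ for the set of edges that occur in them.

A \emph{chain} starting from the bow-tie $e_1e_2$ is a sequence $e_1,e_2,\dots,e_j$ of distinct edges in which each $e_i$ with $i\ge3$ has at least two vertices in $e_1\cup\dots\cup e_{i-1}$. It is \emph{exact} if each such $e_i$ has exactly two. A chain of length $k$ spans at most $2r-1+(k-2)(r-2)$ vertices, so is a $k$-configuration. We call a bow-tie \emph{tame} if every chain starting from it is exact and has length less than $k$.

The following lemma is a version of the argument used in~\cite{ST,KL} to combine dense components.

\begin{lemma}\label{tame}
At most $k^2N_k(G)+km=o(n^3)$ bow-ties are not tame.
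\end{lemma}

\begin{proof}
A bow-tie that starts a chain of length $k$ lies in a $k$-configuration. Say that $f$ is a \emph{partner} of $e$ if $ef$ starts a chain that is not exact. Edges with fewer than $k$ partners account for at most $km$ such bow-ties. It therefore suffices to show that if $e$ has at least $k$ partners, then $ef$ lies in a $k$-configuration for each partner $f$.

The \emph{excess} of a set $Y$ of edges is the number of vertices it spans minus $(r-2)|Y|$. We start with $Y=\{e\}$ and enlarge $Y$ in rounds, so that the excess is at most $2$ at the start of each round and at most $3$ at all times. We stop as soon as $|Y|=k$.

In a round, choose a partner $f\notin Y$ and a chain $e_1=e,e_2=f,e_3,\dots$ that is not exact. Let $i\ge3$ be least such that either $e_i\in Y$, or $e_i$ has at least three vertices in $e_1\cup\dots\cup e_{i-1}$. Add $e_2,\dots,e_{i-1}$ to $Y$ one by one. The first of these raises the excess by at most $1$, and the others do not raise it. If $e_i\notin Y$ then add $e_i$ too, which lowers the excess by at least $1$. If $e_i\in Y$ then, as $|e_i\cap e|\le1$, some vertex of $e_i\sm e$ lies in $e_2\cup\dots\cup e_{i-1}$. This vertex was spanned by $Y$ before the round, so the first of $e_2,\dots,e_{i-1}$ to contain it brought one vertex fewer than we allowed for. In both cases the round ends with excess at most $2$.

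The process ends with a $k$-configuration. This contains $e$ and the partner chosen in the first round, which was arbitrary.
\end{proof}

\subsection{Tame components}

We call a component of $B(G)$ \emph{tame} if it contains a tame bow-tie. By Lemma~\ref{tame}, the other components contain $o(n^3)$ bow-ties in total.

Let $\cC$ be a tame component. List its bow-ties, starting with a tame one, so that each later one is joined to an earlier one. Each later bow-tie brings at most one new edge, and this edge forms a triangle with two earlier edges. So $G(\cC)$ can be ordered as a chain starting from a tame bow-tie, and this chain is exact. By adding the edges of a subfamily in the order of the chain, we see that
\begin{equation}\label{eq:span}
\text{any $j\ge2$ edges of $G(\cC)$ span at least $(r-2)j+3$ vertices.}
\end{equation}

For distinct vertices $x,y$, let $L_{xy}$ be the bipartite graph whose nodes are the edges of $G$ containing exactly one of $x$ and $y$, and whose edges are the bow-ties with cross pair $xy$.

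\begin{lemma}\label{forest}
The edges of $L_{xy}$ that belong to tame components form a forest.
\end{lemma}

\begin{proof}
Suppose that $hh'$ and $hh''$ are distinct edges of $L_{xy}$, say with $x\in h$. Then $h'\cap h''=\{y\}$ and $y\notin h$, so $h,h',h''$ form a triangle. Hence all edges of a cycle in $L_{xy}$ belong to the same component of $B(G)$. A vertex of $G$ other than $x,y$ lies in at most two nodes of $L_{xy}$, so the $j$ bow-ties in a cycle of length $j$ have distinct centres. The $j$ nodes of the cycle therefore span at most $2+(r-1)j-j$ vertices. By~\eqref{eq:span}, the component is not tame.
\end{proof}

We draw two consequences. The first bounds the number of common neighbours. It should be compared with the identity $|\Gamma(x)|=(r-1)d(x)$.

\begin{lemma}\label{codeg}
We have $\sum_{x,y}\max\{0,\,|\Gamma(x)\cap\Gamma(y)|-d(x)-d(y)\}=o(n^3)$.
\end{lemma}

\begin{proof}
The terms with $x=y$ contribute $O(n^2)$. For $x\ne y$, each common neighbour of $x$ and $y$ either lies in the edge through $x$ and $y$, or is the centre of an edge of $L_{xy}$. By Lemma~\ref{forest}, at most $d(x)+d(y)$ edges of $L_{xy}$ belong to tame components. Only $o(n^3)$ bow-ties lie outside tame components, and each has $(r-1)^2$ cross pairs.
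\end{proof}

The second consequence comes from showing that tame components have average degree at most $6$, whatever the value of $r$. The corresponding bound in~\cite{KL} is $12r$; for $r=3$ the value $6$ appears in~\cite{ST,SaT}.

\begin{lemma}\label{triangles}
We have $T(G)\le S/2+o(n^3)$.
\end{lemma}

\begin{proof}
The three bow-ties of a triangle lie in one component, to which we assign the triangle. Each bow-tie is in at most $(r-1)^2$ triangles, so it suffices to show that a tame component $\cC$ is assigned at most $|\cC|$ triangles.

Order $G(\cC)$ as an exact chain. Let $g$ be an edge other than the first two, and let $x,y$ be its vertices that lie in earlier edges. A triangle of $\cC$ with last edge $g$ has the form $\{g,h,h'\}$, where $hh'\in\cC$ is an edge of $L_{xy}$. By Lemma~\ref{forest} these bow-ties $hh'$ form a forest. Each node $h$ incident with one of them gives a bow-tie $gh\in\cC$ with last edge $g$. So $g$ is the last edge of at least as many bow-ties of $\cC$ as triangles of $\cC$. Now sum over $g$.
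\end{proof}

\subsection{Counting triangles}

Let $\cP$ be a partition of the vertex set. We write $A_\cP$ for the matrix obtained from $A$ by averaging over each block $X\times Y$ with $X,Y\in\cP$. The \emph{cut norm} $\|R\|_\square$ of a matrix $R$ is the maximum of $|\sum_{x,y}a(x)R(x,y)b(y)|$ over functions $a,b$ with values in $[0,1]$. We use the weak regularity lemma of Frieze and Kannan~\cite{FK}.

\begin{theorem}[Weak Regularity Lemma]\label{weak}
For any $\gamma>0$ there is $M$ such that any graph on $n\ge M$ vertices, with adjacency matrix $A$, has an equipartition $\cP$ into at most $M$ parts with $\|A-A_\cP\|_\square\le\gamma n^2$.
\end{theorem}

For a vertex $x$ in the part $X\in\cP$ and any vertex $z$, we put
\[
\bar d(x)=\frac1{|X|}\sum_{y\in X}d(y)\qquad\text{and}\qquad\rho(x,z)=\frac{|X\cap\Gamma(z)|}{|X|}.
\]
Note that $\sum_x\bar d(x)d(x)=\sum_x\bar d(x)^2\le S$. We also define
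\[
\Lambda(\cP)=\sum_x\bar d(x)\sum_z\rho(x,z)^2 .
\]
The inner sum is the average number of common neighbours of two vertices in the part of $x$. The next lemma says that $G$ has many triangles unless these averages are large.

\begin{lemma}\label{key}
If $0<\gamma\le1$ and $\|A-A_\cP\|_\square\le\gamma n^2$, then
\[
r(r-1)\eps S\le\Lambda(\cP)+6T(G)+O(\gamma n^3)+o(n^3).
\]
\end{lemma}

\begin{proof}
Let $W=A_\cP$. We estimate
\[
Q=\sum_{e\in G}\sum_z\Big(\sum_{x\in e}W(x,z)\Big)^2
\]
in two ways. The $mn$ terms in brackets add up to
\[
\sum_{x,z}d(x)W(x,z)=\sum_{x,z}d(x)A(x,z)+O(\gamma n^3)=(r-1)S+O(\gamma n^3).
\]
By Cauchy--Schwarz and~\eqref{eq:S},
\[
Q\ge\frac{(r-1)^2S^2}{mn}-O(\gamma n^3)\ge r(r-1)\eps S-O(\gamma n^3)-o(n^3).
\]
On the other hand, as $G$ is linear, expanding the square gives
\[
Q=\sum_xd(x)\sum_zW(x,z)^2+\sum_{x,y,z}A(x,y)W(x,z)W(y,z).
\]
In the first term we may replace $d(x)$ by $\bar d(x)$, as the inner sum depends only on the part of $x$. The function $W(x,\cdot)$ is obtained by averaging $\rho(x,\cdot)$ over parts, so by convexity this term is at most $\Lambda(\cP)$. In the second term we replace the two factors $W$ by $A$, one at a time. Each replacement changes the sum by at most $\gamma n^3$, as we see by fixing the variable that does not occur in that factor. The resulting sum is $6T(G)+6\binom r3m=6T(G)+O(n^2)$.
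\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\gamma\in(0,1)$ and take $\cP$ from Theorem~\ref{weak}. Every part $X$ has size at least $n/2M$. So by Lemma~\ref{codeg}, uniformly in $X\in\cP$ and $x\in X$,
\[
\sum_z\rho(x,z)^2=\frac1{|X|^2}\sum_{y,y'\in X}|\Gamma(y)\cap\Gamma(y')|\le2\bar d(x)+o(n).
\]
Hence $\Lambda(\cP)\le2S+o(n^3)$. Lemmas~\ref{triangles} and~\ref{key} now give
\[
r(r-1)\eps S\le2S+3S+O(\gamma n^3)+o(n^3).
\]
We divide by $S=\Theta(n^3)$, let $n\to\infty$, and then let $\gamma\to0$. This yields $r(r-1)\eps\le5$.
\end{proof}

\section{Small uniformity}\label{sec:small}

\subsection{The size of a tame component}

Gishboliner and Solymosi~\cite{GS} obtain their bound by counting the vertices covered by the edges that meet a fixed edge. We improve their count using the following lemma.

\begin{lemma}\label{size}
If $\cC$ is a tame component then $|\cC|\le\frac{3r-1}2|G(\cC)|$.
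\end{lemma}

\begin{proof}
We explore $\cC$ in stages from a tame bow-tie $b$. Let $H_0$ consist of the two edges of $b$. Given $H_i$, let $\cC_i$ be the component of $b$ in $B(H_i)$. A pair of vertices is \emph{open} at stage $i$ if it is a cross pair of a bow-tie in $\cC_i$ and lies in an edge of $G\sm H_i$. We call these edges \emph{new}, and add them all to form $H_{i+1}$. The process ends with $\cC_i=\cC$ and $H_i=G(\cC)$.

By induction $H_i$ can be ordered as a chain starting from $b$, and the new edges extend this chain in any order. All these chains are exact. So each new edge $g$ consists of one open pair $xy$ and $r-2$ \emph{private} vertices, which lie in no other edge of $H_{i+1}$. Let $F_g$ be the subgraph of $L_{xy}$ formed by those of its edges that lie in $\cC_i$, with no isolated nodes.

We claim that $\cC_{i+1}$ consists of $\cC_i$ together with
\begin{itemize}
\item[(a)] the bow-ties $gh$, where $g$ is new and $h\in V(F_g)$;
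\item[(b)] the bow-ties $gg'$, where $g,g'$ are new and form a triangle with some $h\in V(F_g)\cap V(F_{g'})$.
\end{itemize}
All of these lie in $\cC_{i+1}$. We must check that if one bow-tie of a triangle in $H_{i+1}$ is on this list, then so are the other two. This is clear if the triangle has no new edge.

Suppose that the triangle is $\{g,h,h'\}$ and only $g$ is new. Then $hh'$ is an edge of $L_{xy}$, where $xy$ is the open pair of $g$. If $gh$ or $gh'$ is listed, then $hh'$ shares a node with an edge of $F_g$, and so lies in $\cC_i$, as in the proof of Lemma~\ref{forest}. Thus in every case $hh'\in\cC_i$, and both $gh$ and $gh'$ have type (a).

Suppose next that the triangle is $\{g,g',h\}$ with $g$ and $g'$ new. Their open pairs are $xy$ and $zy$, where $x,z\in h$. If $gg'$ is listed, then the edge witnessing (b) contains $x$ and $z$, so equals $h$, and we are done. This also shows that a triangle of three new edges has no listed bow-tie. So we may assume that $h\in H_i$ and, by symmetry, that $gh$ is listed. Then $hh'\in\cC_i$ for some $h'\ni y$. As $h'\ne g'$ we have $z\notin h'$, so $zy$ is a cross pair of $hh'$. Hence $h\in V(F_{g'})$, and the claim follows.

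We show next that every pair that is open at stage $i+1$ contains a private vertex. The cross pairs of $\cC_i$ are no longer open. For a bow-tie $gg'$ of type (b), the only cross pair without a private vertex lies in $h$. For a bow-tie $gh$ of type (a), say with $x\in h$, such a cross pair has the form $yz$ with $z\in h$. Choose an edge $hh'$ of $F_g$. Then $yz$ either lies in $h'$ or is a cross pair of $hh'\in\cC_i$, so it is not open.

If $w$ is a private vertex of $g$, then a bow-tie of $H_{i+1}$ with cross pair $wz$ consists of $g$ and an edge through $zx$ or $zy$. It follows that at every stage each graph $F_g$ is a path with two or three nodes.

Finally we count. Fix a new edge $g$ with open pair $xy$, and $h\in V(F_g)$. An edge $g'$ as in (b) is determined by the vertex in which it meets $h$. This vertex is not $x$ or $y$, and by linearity it is not the centre of an edge of $F_g$. So $g$ lies in at most $\sum_h(r-1-\deg_{F_g}(h))$ bow-ties of type (b). This sum is $2r-4$ if $F_g$ has two nodes, and $3r-7$ if it has three. Each bow-tie of type (b) contains two new edges, so the number of bow-ties gained per new edge is at most
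\[
\max\Big\{2+\frac{2r-4}2,\ 3+\frac{3r-7}2\Big\}=\frac{3r-1}2 .
\]
We started with one bow-tie and two edges, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
Say that a component $\cC$ \emph{covers} the pair $(e,z)$ if $z\in h\sm e$ for some $eh\in\cC$. Two edges that meet $e$ and contain a common vertex $z\notin e$ form a triangle with $e$. So each of the $mn$ pairs $(e,z)$ is covered by at most one component.

Let $\cC$ be tame, and let $e\in G(\cC)$ lie in $a$ of its bow-ties. By~\eqref{eq:span}, $\cC$ covers $(e,z)$ for at least $(r-2)(a+1)+3-r=(r-2)a+1$ vertices $z$. Summing over $e$ and applying Lemma~\ref{size}, the number of pairs covered by $\cC$ is at least
\[
2(r-2)|\cC|+|G(\cC)|\ge2\Big(r-2+\frac1{3r-1}\Big)|\cC| .
\]
The tame components contain $S/2-o(n^3)$ bow-ties, so $mn\ge(r-2+\frac1{3r-1})S-o(n^3)$. The theorem now follows from~\eqref{eq:S}.
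\end{proof}

\subsection{The $(7,4)$ Problem}

Here we take $r=3$ and $k=4$, and improve both estimates that we substituted into Lemma~\ref{key}. Two triangles containing the same bow-tie form a $4$-configuration, so
\begin{equation}\label{eq:two}
\text{only $o(n^3)$ bow-ties have more than one adjacent cross pair.}
\end{equation}
Every triangle contains three bow-ties, and therefore $6T(G)\le S+o(n^3)$.

To bound $\Lambda$ we use the strong regularity lemma of Alon, Fischer, Krivelevich and Szegedy~\cite{AFKS}, in its standard matrix form. We write $\|\cdot\|_2$ for the Frobenius norm and $\|\cdot\|_{\op}$ for the operator norm.

\begin{theorem}[Strong Regularity Lemma]\label{strong}
For any $\gamma>0$ and $\varphi:\mathbb N\to(0,1)$ there is $M$ such that any graph on $n\ge M$ vertices, with adjacency matrix $A$, has an equipartition $\cP$ into $p\le M$ parts and a refinement $\cQ$ of $\cP$ with $\|A_\cQ-A_\cP\|_2\le\gamma n$ and $\|A-A_\cQ\|_\square\le\varphi(p)n^2$.
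\end{theorem}

Fix $\gamma\in(0,1/2)$ and apply this with $\varphi(p)=\frac14(\gamma/p^2)^4$. Then $\|A-A_\cP\|_\square\le2\gamma n^2$. A symmetric matrix $R$ with entries in $[-1,1]$ satisfies $\|R\|_{\op}^4\le\operatorname{tr}R^4\le4n^2\|R\|_\square$, so we also have $\|A-A_\cQ\|_{\op}\le\gamma n/p^2$.

Below, $\sum_{(x,v,z)}$ denotes a sum over the ordered triples that form edges of $G$. For $x\in X\in\cP$ we put $\kappa(x,v,z)=|X\cap\Gamma(v)\cap\Gamma(z)|/|X|$.

\begin{lemma}\label{cov}
We have $\sum_{(x,v,z)}|\kappa(x,v,z)-\rho(x,v)\rho(x,z)|\le7\gamma n^2$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the vectors that are constant on the parts of $\cP$. Put $D=(I-\Pi)A$, so that $D(x,v)=A(x,v)-\rho(x,v)$. For $x\in X$ we have
\[
\kappa(x,v,z)-\rho(x,v)\rho(x,z)=\frac1{|X|}\sum_{y\in X}D(y,v)D(y,z).
\]
Write $D=D_1+D_2$, where $D_1=(I-\Pi)(A-A_\cQ)$ and $D_2=(I-\Pi)(A_\cQ-A_\cP)$. Then $\|D_1\|_{\op}\le\gamma n/p^2$, $\|D_1\|_2\le n$ and $\|D_2\|_2\le\gamma n$. The right side splits into four terms $|X|^{-1}(D_i^{\mathsf T}I_XD_j)(v,z)$, where $I_X$ is the diagonal projection onto $X$.

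If $(i,j)\ne(2,2)$ then $\|D_i^{\mathsf T}I_XD_j\|_2\le\gamma n^2/p^2$, so the absolute values of the entries of this matrix add up to at most $\gamma n^3/p^2$. Each pair $(v,z)$ occurs in at most one triple, there are $p$ parts, and $|X|\ge n/2p$. So each of these three terms contributes at most $2\gamma n^2$.

For the last term we use $2|D_2(y,v)D_2(y,z)|\le D_2(y,v)^2+D_2(y,z)^2$. Among the triples with $x\in X$, each vertex occurs at most $|X|$ times as $v$ and at most $|X|$ times as $z$. So this term contributes at most $\|D_2\|_2^2\le\gamma n^2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{third}]
Fix a part $X$ and a vertex $v$, and let $X_v=X\cap\Gamma(v)$. For $x\in X_v$ let $z_x$ be the third vertex of the edge through $x$ and $v$. Define a digraph on $X_v$, with loops, by sending an arc from $x$ to $y$ whenever $y$ is adjacent to $z_x$. It has $|X|\sum_{x\in X_v}\kappa(x,v,z_x)$ arcs. It also has at most $|X_v|^2/2+\xi(X,v)$ arcs, where $\xi(X,v)$ counts the loops and the pairs joined in both directions. Hence
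\begin{equation}\label{eq:arcs}
\sum_{x\in X_v}\Big(\kappa(x,v,z_x)-\frac{\rho(x,v)}2\Big)\le\frac{\xi(X,v)}{|X|}.
\end{equation}
If $x$ and $y$ lie in different edges through $v$ and are joined in both directions, then these two edges form a bow-tie with two adjacent cross pairs. Each bow-tie arises from at most four pairs $xy$. So $\sum_{X,v}\xi(X,v)=o(n^3)$ by~\eqref{eq:two}.

The quantities $\bar d(x)$ and $\rho(x,v)$ are constant for $x\in X$. Whenever $\rho(x,v)\ge\sqrt\gamma$, multiply~\eqref{eq:arcs} by $\bar d(x)/\rho(x,v)\le n/\sqrt\gamma$. Add up these inequalities, and use Lemma~\ref{cov} to replace $\kappa(x,v,z)$ by $\rho(x,v)\rho(x,z)$. At most $\sqrt\gamma n^2$ triples have $\rho(x,v)<\sqrt\gamma$, so we obtain
\[
\sum_{(x,v,z)}\bar d(x)\Big(\rho(x,z)-\frac12\Big)\le O(\sqrt\gamma n^3)+o(n^3).
\]
A vertex $z$ has exactly $|X|\rho(x,z)$ neighbours in the part $X$ of $x$, so $\sum_{(x,v,z)}\bar d(x)\rho(x,z)=\Lambda(\cP)$. Also $\frac12\sum_{(x,v,z)}\bar d(x)=\sum_x\bar d(x)d(x)\le S$. Thus $\Lambda(\cP)\le S+O(\sqrt\gamma n^3)+o(n^3)$. Lemma~\ref{key} now gives
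\[
6\eps S\le S+S+O(\sqrt\gamma n^3)+o(n^3).
\]
Letting $n\to\infty$ and then $\gamma\to0$, we conclude that $\eps\le1/3$.
\end{proof}

\section{Constructions}\label{sec:con}

In this section we construct dense linear $r$-graphs in which almost every bow-tie has at most one adjacent cross pair. The next lemma shows that this is enough.

\begin{lemma}\label{four}
In a linear $r$-graph, every $4$-configuration is the union of two triangles with a common bow-tie.
\end{lemma}

\begin{proof}
With degrees taken inside the configuration, we have $\sum_v(\deg v-1)\ge5$. A vertex of degree $4$ would make this sum equal to $3$. If some vertex has degree $3$, then the fourth edge must meet the other three in distinct vertices. Otherwise at least five of the six pairs of edges meet, all in distinct vertices. In both cases the conclusion holds.
\end{proof}

\subsection{Fractional packings}

A \emph{fractional packing} of an $r$-graph $H$ is a non-negative weighting of its edges in which the edges through any pair of vertices have total weight at most $1$. The \emph{blow-up} $H(\ell)$ is obtained by replacing each vertex by $\ell$ copies and each edge by the corresponding $\ell^r$ edges. The following is a standard application of the nibble.

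\begin{lemma}\label{packing}
If $H$ has a fractional packing of total weight $\omega$, then $H(\ell)$ has a linear subgraph with $(1-o(1))\omega\ell^2$ edges as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Kahn~\cite{Kahn} proved that for any $h$ and $\eta>0$ there is $\alpha>0$ with the following property. If an $h$-graph has a fractional matching of total weight $w$ in which the edges through any two vertices have total weight at most $\alpha$, then it has a matching of size at least $(1-\eta)w$.

Give each edge of $H(\ell)$ the weight of its image in $H$ multiplied by $\ell^{2-r}$, and regard it as a set of $\binom r2$ pairs. This defines a fractional matching of total weight $\omega\ell^2$ in a $\binom r2$-graph whose vertices are pairs. Two distinct pairs span at least three vertices, so the edges containing both have total weight at most $1/\ell$. Kahn's theorem provides a matching, which is the required linear subgraph.
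\end{proof}

\subsection{Separating the cross pairs}

We call a bow-tie $EF$ \emph{$p$-sparse} if it has at most $p$ adjacent cross pairs, and these are pairwise disjoint. In particular, each vertex of $F\sm E$ then has at most one neighbour in $E$ besides the centre. The next lemma destroys all but one of these adjacencies, in all $p$-sparse bow-ties at once, while losing only a factor $p$ in the density. The device of labelling each vertex by a function on the other vertices resembles the valuation functions used to extend partial automorphisms (see~\cite{HKN}).

\begin{lemma}\label{lift}
Let $G_0$ be a linear $r$-graph with $n_0$ vertices and $m_0$ edges, in which all but $b_0$ bow-ties are $p$-sparse. Then there are linear $r$-graphs $G$ on $n\to\infty$ vertices with
\[
d_{\lin}(G)\to\frac{r(r-1)m_0}{pn_0^2}\qquad\text{and}\qquad N_4(G)\le r^4\,\frac{b_0+rm_0}{n_0^3}\,n^3 .
\]
\end{lemma}

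\begin{proof}
Let $\cB$ be the set of $p$-sparse bow-ties. Fix a linear order on the edges of $G_0$, and for each $b\in\cB$ number its adjacent cross pairs by $1,\dots,j(b)$, where $j(b)\le p$. A \emph{label} is a pair $(y,z)$ of functions $y:V(G_0)\to\mathbb Z_p$ and $z:\cB\times[p]\to\mathbb Z_p$. Let $Z$ be the number of labels. A \emph{lift} of an edge $E\in G_0$ is a choice of a label $(y_u,z_u)$ for each $u\in E$, subject to the following conditions.
\begin{itemize}
\item[(i)] For all distinct $u,u'\in E$ we have $y_u(u')=y_{u'}(u)$.
\item[(ii)] Let $b=EF\in\cB$ have centre $v$, and let its $i$th adjacent cross pair be $u_iw_i$, where $u_i\in E$ and $w_i\in F$. Then
\[
y_{u_i}(w_i)+z_v(b,i)+i\cdot\mathbf 1_{E<F}
\]
takes the same value for all $i\in[j(b)]$.
\end{itemize}

We claim that any labels on two vertices $u,u'\in E$ with $y_u(u')=y_{u'}(u)$ extend to a lift of $E$. First we check that no variable occurs in two of the conditions for $E$. This is clear except for the variables $y_{u_i}(w_i)$ in (ii). For these, note that the only neighbours of $w_i$ in $E$ are $u_i$ and $v$. So $u_i$ and $w_i$ determine $v$, and then $v$ and $w_i$ determine $F$.

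We may therefore satisfy the conditions separately. Each condition in (i) either holds by assumption or has a variable that is not yet prescribed. In (ii), if $v\notin\{u,u'\}$ then we can choose the values $z_v(b,i)$ as needed. If $v\in\{u,u'\}$ then, as the $u_i$ are distinct from each other and from $v$, at most one of the values $y_{u_i}(w_i)$ is prescribed, and we can choose the rest. This proves the claim.

The lifts of $E$ form a coset in an abelian group. So each of the $Z^2/p$ admissible pairs of labels on $u,u'$ extends to the same number of lifts. Let $H$ be the $r$-graph whose vertices are the $n_0Z$ labelled vertices of $G_0$, and whose edges are all the lifts. For each $E$, share a total weight of $Z^2/p$ equally among its lifts. As $G_0$ is linear, this is a fractional packing, and its total weight is $m_0Z^2/p$. Lemma~\ref{packing} gives linear subgraphs $G\subseteq H(\ell)$ with the stated density.

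Each vertex of $G$ carries a label and lies above a vertex of $G_0$. Consider a bow-tie $ef$ of $G$ lying above $b=EF\in\cB$, where $E<F$. The labels on $e$ and $f$ form lifts of $E$ and $F$, and these agree at the centre. Subtracting condition (ii) for $F$ from condition (ii) for $E$, we find that
\[
y_{u_i}(w_i)-y_{w_i}(u_i)+i
\]
does not depend on $i$. So $y_{u_i}(w_i)=y_{w_i}(u_i)$ for at most one $i$. An adjacent cross pair of $ef$ lies above some $u_iw_i$, and it satisfies this equation by condition (i) for the edge that contains it. Hence $ef$ has at most one adjacent cross pair.

There are $K=n/n_0$ vertices above each vertex of $G_0$. By linearity, at most $K^3$ bow-ties of $G$ lie above a given bow-tie of $G_0$, and at most $rK^3$ have both edges above a given edge of $G_0$. So at most $(b_0+rm_0)K^3$ bow-ties of $G$ have two adjacent cross pairs. Each lies in at most $r^4$ pairs of triangles, so Lemma~\ref{four} gives the bound on $N_4(G)$.
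\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{third}]
Let $G_0$ be the $3$-partite $3$-graph on three copies of $\mathbb Z_s$ whose edges are the triples with sum zero. It is linear, with $n_0=3s$ and $m_0=s^2$. In each bow-tie exactly two cross pairs join different parts, and they are disjoint. So every bow-tie is $2$-sparse. Lemma~\ref{lift} gives arbitrarily large linear $3$-graphs with linear density tending to $1/3$ and with $O(n^3/s)$ $(7,4)$-configurations. As $s$ is arbitrary, $\sigma(3,4)\ge1/3$.
\end{proof}

\subsection{Higher uniformity}

For general $r$ we need a dense $G_0$ in which a vertex outside an edge rarely has three neighbours in it. We obtain one from the fact that a quadratic has at most two roots.

\begin{proof}[Proof of Theorem~\ref{lower}]
Fix distinct $a_1,\dots,a_r\in\mathbb F_q$, and let $s$ be large. In this proof $o(1)$ refers to $s\to\infty$. We call the elements of $[r]\times[s]$ \emph{names}. Define an $r$-partite $r$-graph $H$ whose $i$th part $V_i$ consists of all pairs $(\nu,f)$, where $\nu\in\{i\}\times[s]$ and $f$ is a function from the set of all names to $\mathbb F_q$. Vertices $(\nu_i,f_i)\in V_i$, for $i\in[r]$, form an edge if
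\begin{itemize}
\item[(a)] $f_i(\nu_j)=0$ whenever $i\ne j$; and
\item[(b)] for each name $\nu\notin\{\nu_1,\dots,\nu_r\}$ there is a monic quadratic $P_\nu$ over $\mathbb F_q$ with $f_i(\nu)=P_\nu(a_i)$ for all $i$.
\end{itemize}

Call two vertices $(\nu_i,f_i)\in V_i$ and $(\nu_j,f_j)\in V_j$, with $i\ne j$, \emph{compatible} if $f_i(\nu_j)=f_j(\nu_i)=0$. A proportion $q^{-2}$ of the pairs between two parts are compatible. To extend a compatible pair to an edge, we first choose for each $l\ne i,j$ a name $\nu_l\in\{l\}\times[s]$ at which $f_i$ and $f_j$ both vanish. Let $Z_l$ be the number of choices. A monic quadratic may be prescribed arbitrarily at two points, and is then determined. So (a) and (b) determine $f_l$, apart from the free value $f_l(\nu_l)$. The pair therefore lies in exactly $\prod_{l\ne i,j}(qZ_l)$ edges.

For a random compatible pair, each $Z_l$ is binomial with parameters $s$ and $q^{-2}$. Put $\Delta=(s/q)^{r-2}$. Then all but a proportion $o(1)$ of the compatible pairs lie in $(1+o(1))\Delta$ edges, and every pair lies in at most $q^{2r}\Delta$ edges. Give weight $0$ to the edges that contain an exceptional pair; these form a proportion $o(1)$ of all edges. Giving the rest a suitable common weight $(1-o(1))/\Delta$, we obtain a fractional packing of total weight $(1-o(1))|V_1|^2/q^2$. By Lemma~\ref{packing}, some blow-up of $H$ has a linear subgraph $G_0$ with $n_0$ vertices and $m_0=(1-o(1))n_0^2/(rq)^2$ edges. Each name is carried by exactly $n_0/(rs)$ of its vertices.

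Let $EF$ be a bow-tie of $G_0$ in which no cross pair has equal names. The name $\nu$ of a vertex $w\in F\sm E$ then does not occur in $E$, as $w$ and the centre lie in different parts. If $w$ is adjacent to the $i$th vertex of $E$, then by (a) the quadratic $P_\nu$ associated with $E$ vanishes at $a_i$. So $w$ has at most two neighbours in $E$, one of which is the centre. The same holds with $E$ and $F$ exchanged, so $EF$ is $(r-1)$-sparse.

A bow-tie is determined by its centre and one cross pair, so at most $n_0^3/s$ bow-ties have a cross pair with equal names. We apply Lemma~\ref{lift} with $p=r-1$. This gives arbitrarily large linear $r$-graphs with linear density $(1-o(1))/(rq^2)$ and with $O(n^3/s)$ $4$-configurations. Letting $s\to\infty$ shows that $\sigma(r,4)\ge1/(rq^2)$. Finally, $q\le2r$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} extends to the other values of $t$ in Conjecture~\ref{conj}. Following~\cite{KL}, call an $r$-graph $G$ \emph{$t$-linear} if each set of $t$ vertices lies in at most one edge, and put $d_t(G)=e(G)\binom rt/\binom nt$. By averaging, some set of $t-2$ vertices has a link that is a linear $(r-t+2)$-graph of linear density at least $d_t(G)$. Applying Theorem~\ref{main} to this link gives the following.

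\begin{corollary}
Let $r>t\ge2$, $k\ge3$ and $\eps>\frac5{(r-t+2)(r-t+1)}$. Every sufficiently large $t$-linear $r$-graph $G$ with $d_t(G)\ge\eps$ contains an $((r-t)k+t+1,k)$-configuration.
\end{corollary}

Shapira and Tyomkyn~\cite{ST2} studied the weakening of Conjecture~\ref{conj2} that allows an absolute constant number of extra vertices. If the constant may depend on the density, then this follows by combining~\cite{CGLS} with a count of components like that in~\cite{GS}.

\begin{proposition}
For any $0<\eps<1/100$ there is $d=O\big(\frac{\log(1/\eps)}{\log\log(1/\eps)}\big)$, with an absolute implied constant, such that for every $k\ge3$, every sufficiently large linear $3$-graph $G$ with $d_{\lin}(G)\ge\eps$ contains a $(k+d,k)$-configuration.
\end{proposition}

\begin{proof}
Repeatedly delete vertices of degree less than $\eps n/7$. This leaves $\Omega(n^2)$ edges. By~\cite{CGLS}, for each fixed $j\ge3$ any large $3$-graph with this many edges contains a $(j+O(\log j/\log\log j),j)$-configuration. Let $\ell=\lceil(14/\eps)^2\rceil$. If $k\le\ell$ then we take $j=k$ and are done. Otherwise take such a configuration with $j=\ell$, and let $X$ be its vertex set. By linearity $|X|\ge\sqrt\ell\ge14/\eps$.

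The pairs outside $X$ that form an edge with a vertex of $X$ make up a graph with at least $|X|(\eps n/7-|X|)\ge2n-|X|^2$ edges. Fewer than $n$ of these lie in tree components, and every other component has at least as many edges as vertices. By taking some of the latter components whole, and a connected part of one more, we find $k-\ell$ pairs on at most $k-\ell+1$ vertices. We add the corresponding edges of $G$ to the configuration.
\end{proof}

Theorems~\ref{main} and~\ref{lower} place $\sigma(r,4)$ between constant multiples of $r^{-3}$ and $r^{-2}$, and we do not know the correct exponent. Our constructions also have only $o(n^3)$ chains of any fixed length $k\ge4$, since a chain of length $4$ has boundedly many extensions to length $k$. However, for large $k$ there are $k$-configurations that are not chains. Is $\sigma(r,k)>0$ for every $k\ge4$?

Finally, is there some $\eps<1/3$ such that every large linear $3$-graph of linear density at least $\eps$ contains a $(7,4)$-configuration? By Theorem~\ref{third}, a proof would have to find one in hypergraphs where almost no bow-tie extends to such a configuration.

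\end{document}
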